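\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Sharp $A_p$ estimates for rough square functions]{Sharp weak and strong $A_p$ estimates for rough square functions and the Marcinkiewicz integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal powers of $[w]_{A_p}$ in the weak and strong type inequalities, for all $1<p<\infty$, for a class of square functions whose kernels have no pointwise smoothness. The class controls the Marcinkiewicz integral with an arbitrary bounded kernel. For this operator we obtain the sharp weak type exponent $\frac12+\min\{\frac1p,\frac1{p(p-1)}\}$ for $1<p\le4$, and the sharp strong type exponent for $2+\sqrt2\le p\le4$. In particular, its sharp weak type $(2,2)$ bound is linear in $[w]_{A_2}$, with no logarithm. We also lower the exponent in its strong type $(2,2)$ bound from $2$ to $5/4$.
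\end{abstract}

\maketitle

\section{Introduction}

This paper is about weighted bounds for operators of the form
\[
Gf=\Big(\int\sum_{Q\in\cD}|T_{Q,\tau}f|^2\,d\tau\Big)^{1/2}.
\]
Here $\cD$ is a dyadic system in $\mathbb R^n$, $n\ge2$, the parameter $\tau$ runs over a probability space, and $T_Q=T_{Q,\tau}$ is an integral operator whose kernel is bounded by $|Q|^{-1}1_{Q\times Q}$. Let $\cD_j(Q)$ consist of the dyadic subcubes of $Q$ of side $2^{-j}\ell(Q)$, and put
\[
O_j^Qu=\sum_{P\in\cD_j(Q)}(\osc_Pu)1_P,\qquad \osc_Pu=\operatorname*{ess\,sup}_{x,y\in P}|u(x)-u(y)|.
\]
We call $G$ a \emph{rough square function} if $T_Q1=0$ and, for some $\delta>0$,
\begin{equation}\label{eq:osc}
\|O_j^QUu\|_2\le2^{-\delta j}\|u\|_2,\qquad U\in\{T_Q,T_Q^*\},\quad j\ge0.
\end{equation}
The example behind this definition is Stein's Marcinkiewicz integral \cite{St},
\[
\mu_\Omega f(x)=\Big(\int_0^\infty\Big|\frac1t\int_{|z|<t}\frac{\Omega(z/|z|)}{|z|^{n-1}}f(x-z)\,dz\Big|^2\frac{dt}t\Big)^{1/2},
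\]
where $\Omega\in L^\infty(S^{n-1})$ has mean zero.

We write $\ave u_Q$ for the mean of $u$ on $Q$, and $\ave u_{Q,r}=\ave{|u|^r}_Q^{1/r}$. For $1<p<\infty$ and $w\in A_p$, put
\[
\sigma=w^{1-p'},\qquad W=[w]_{A_p}=\sup_Q\ave w_Q\ave\sigma_Q^{p-1},
\]
the supremum being over all cubes. Implicit constants depend only on $n$, $p$, $\delta$ and the auxiliary exponent $r$ introduced below.

For square functions with smooth kernels, the dependence on $W$ is understood. These are controlled by the operators
\[
\mathcal A_\cS f=\Big(\sum_{S\in\cS}\ave{|f|}_S^21_S\Big)^{1/2},
\]
where $\cS$ is sparse: its cubes have disjoint subsets of at least half their measure. Lerner \cite{Le} proved the strong type bound $W^{\max\{1/2,1/(p-1)\}}$. The weak type bound $W^{\max\{1/2,1/p\}}$ is due to Lacey and Scurry \cite{LS} for $p<2$ and to Hyt\"onen and Li \cite{HyLi} for $p>2$. At $p=2$ the bound is $(W\log eW)^{1/2}$ \cite{DLR}, and Os\k{e}kowski \cite{Os} has shown that the dyadic square function needs the logarithm.

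Much less is known without smoothness. The weighted boundedness of $\mu_\Omega$ goes back to \cite{DFP}; see \cite{FS} for the endpoint $p=1$. The quantitative bounds of Hu and Qu \cite{HQ} and of Tao and Hu \cite{TH} are quadratic at $p=2$. For rough singular integrals, Honz\'ik and Lerner \cite{HoLe} have just identified the sharp $A_2$ exponent as $3/2$. The lower bound there is Honz\'ik's, and they report an independent proof of the upper bound by K.~Li. We obtain the following results for square functions.

\begin{Theorem}\label{thm:strong}
Every rough square function satisfies $\|G\|_{L^p(w)\to L^p(w)}\lesssim W^{\alpha(p)}$ for $p\ne4$, where
\[
\alpha(p)=\begin{cases}
\frac14+\frac1{p-1},&1<p\le3,\\[2pt]
\frac3{2(p-1)},&3\le p\le2+\sqrt2,\\[2pt]
\frac12+\frac1{p(p-1)},&2+\sqrt2\le p\le4,\\[2pt]
\frac12+\frac1{4(p-1)},&4\le p<\infty.
\end{cases}
\]
For $p=4$ the bound holds with an extra factor $(\log eW)^{1/2}$.
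\end{Theorem}

\begin{Theorem}\label{thm:weak}
Every rough square function satisfies $\|G\|_{L^p(w)\to L^{p,\infty}(w)}\lesssim W^{\beta(p)}$ for $p\neq4$, where
\[
\beta(p)=\begin{cases}
\frac12+\frac1p,&1<p\le2,\\[2pt]
\frac12+\frac1{p(p-1)},&2\le p\le4,\\[2pt]
\frac12+\frac1{4(p-1)},&4\le p<\infty.
\end{cases}
\]
For $p=4$ the bound holds with an extra factor $(\log eW)^{1/2}$.
\end{Theorem}

All these exponents are optimal. An increasing function of $W$ that bounds the norms for the whole class (with a fixed $\delta\le\frac12$) is at least $cW^{\alpha(p)}$, respectively $cW^{\beta(p)}$. In a large range, one Marcinkiewicz integral already shows this.

\begin{Theorem}\label{thm:mu}
\textup{(a)} The operator $\mu_\Omega$ is pointwise at most $C_n\|\Omega\|_\infty$ times a sum of $3^n$ rough square functions with $\delta=1/(2n+6)$. Hence Theorems \ref{thm:strong} and \ref{thm:weak} apply to it.

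\textup{(b)} There is a bounded $\Omega$ of mean zero such that, for all $1<p<\infty$ and $W\ge1$, some weight with $[w]_{A_p}\le W$ satisfies
\[
\|\mu_\Omega\|_{L^p(w)\to L^{p,\infty}(w)}\gtrsim W^{\frac12+\min\{\frac1p,\frac1{p(p-1)}\}}.
\]
\end{Theorem}

Thus the weak type bounds of the smooth theory fail for $\mu_\Omega$ by a power of $W$, for every $p$. We get the exact order of growth of the weak type norm of $\mu_\Omega$ for $1<p<4$, including the critical case $p=2$, and of its strong type norm for $2+\sqrt2\le p<4$. For $p>4$, and for the strong type with $p<2+\sqrt2$, our exponents are optimal for the class, but we do not know whether some $\mu_\Omega$ attains them. Nor do we know whether the logarithm at $p=4$ is needed.

The upper bounds come from a sparse estimate with variable coefficients. The coefficients can be large, but the cubes on which they are large obey improved packing conditions. A family $\cS$ is \emph{$\nu$-Carleson with constant $\mathfrak c$} if $\sum_{S\in\cS,\,S\subset R}\nu(S)\le\mathfrak c\,\nu(R)$ for all $R\in\cD$. Let $M^\nu$ be the dyadic maximal operator of the measure $\nu$, and $M$ that of Lebesgue measure. With a large constant $C_0$, put
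\[
A=C_0W,\qquad B=C_0W^{1/(p-1)}.
\]
These numbers dominate $[w]_{A_\infty}$ and $[\sigma]_{A_\infty}$. So every sparse family is $w$-Carleson with constant $O(A)$ and $\sigma$-Carleson with constant $O(B)$.

\begin{Proposition}\label{prop:core}
Let $1<r<p$, and let $G$ be a rough square function involving finitely many cubes. Then $G\le G'+G''$, where $\|G''\|_{L^p(w)\to L^p(w)}\lesssim1$ and $G'$ has the following property. Given $f\in L^p(\sigma)$ and a bounded $\varphi\ge0$, put
\[
F=(M^\sigma|f|^r)^{1/r},\qquad\Phi=(M^w\varphi^r)^{1/r}.
\]
There are a sparse family $\cS$, functions $\Gamma_S\ge0$ supported on $S$, and numbers $0\le t_S\lesssim\min(A,B)$, with $t_S=0$ if $\varphi$ vanishes on $S$, such that
\begin{equation}\label{eq:core}
G'(f\sigma)^2=\sum_{S\in\cS}\Gamma_S,\qquad
\int\Gamma_S\,\varphi w\lesssim t_S\ave\sigma_S^2\,(\inf_SF)^2\,(\inf_S\Phi)\,w(S).
\end{equation}
For every $t>0$, the family $\{S:t_S>t\}$ is both $w$-Carleson and $\sigma$-Carleson with constant $O(AB/t^2)$.
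\end{Proposition}

Several ingredients have precedents. Condition \eqref{eq:osc} is verified by a one-scale version of Seeger's microlocal argument \cite{Se}. High frequencies are removed by interpolation as in \cite{HRT}, and the stopping time is of the kind used in \cite{CCDO}. The idea of comparing numbers of stopping generations with numbers of dyadic generations appears in \cite{HoLe}. One block of our example for $\mu_\Omega$ is a form of Honz\'ik's lattice construction, described in \cite[Section 7]{HoLe}.

Section \ref{sec:mu} proves Theorem \ref{thm:mu}(a), and Section \ref{sec:core} proves Proposition \ref{prop:core}. Theorems \ref{thm:strong} and \ref{thm:weak} are deduced in Section \ref{sec:main}. Section \ref{sec:sharp} contains all the examples.

\section{Proof of Theorem \ref{thm:mu}(a)}\label{sec:mu}

Let $\|\Omega\|_\infty\le1$ and $K_t(z)=t^{-1}\Omega(z/|z|)|z|^{1-n}1_{\{t/2\le|z|<t\}}$. The inner average $Y_t$ in the definition of $\mu_\Omega f$ satisfies $Y_t=\sum_{i\ge0}2^{-i}K_{2^{-i}t}*f$ and $K_t*f=Y_t-\frac12Y_{t/2}$. Therefore
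\begin{equation}\label{eq:annuli}
(\mu_\Omega f)^2\simeq\int_0^\infty|K_t*f|^2\frac{dt}t.
\end{equation}

\begin{Lemma}\label{lem:seeger}
If $\ell(Q)=1$ and $t\simeq1$, then $\|O_j^Q(K_t*u)\|_2\lesssim2^{-j/(2n+6)}\|u\|_2$.
\end{Lemma}

\begin{proof}
Put $\lambda=2^{j/(n+3)}$. In polar coordinates,
\[
K_t*u(x)=t^{-1}\int_{S^{n-1}}\int1_{[t/2,t)}(\rho)\,\Omega(\theta)\,u(x-\rho\theta)\,d\rho\,d\theta.
\]
Replace the indicator by a smooth $\psi$, supported in $[t/4,2t]$, which agrees with it outside a set of length $O(1/\lambda)$ and has $|\psi^{(k)}|\lesssim_k\lambda^k$. By Cauchy--Schwarz, this changes $K_t*u$ by $O(\lambda^{-1/2}\|u\|_2)$ at every point.

Take a maximal $\lambda^{-1}$-separated set $\{e_\nu\}\subset S^{n-1}$. Partition the sphere into pieces on which $|\theta-e_\nu|\le1/\lambda$, and split the new kernel accordingly as $\sum_\nu K^\nu$. Let $Z_\nu=\{\xi:|\xi\cdot e_\nu|\le2|\xi|/\lambda\}$. If $\xi\notin Z_\nu$, then $|\xi\cdot\theta|\ge|\xi|/\lambda$ on the $\nu$th piece. Integration by parts in $\rho$ gives
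\[
\Big|\sum_\nu\widehat{K^\nu}(\xi)1_{Z_\nu^c}(\xi)\Big|\lesssim(1+|\xi|/\lambda^2)^{-n-2}.
\]
This multiplier sends $u$ to a function with Lipschitz constant $O(\lambda^{n+2}\|u\|_2)$. Its oscillation on a cube of side $2^{-j}$ is $O(\lambda^{-1}\|u\|_2)$.

What remains is $\sum_\nu K^\nu*u_\nu$, where $\hat u_\nu=\hat u1_{Z_\nu}$. The kernel $K^\nu$ is bounded and supported in a tube of length $O(1)$ and width $O(1/\lambda)$. Since $2^{-j}\le1/\lambda$, we have $O_j^Q(K^\nu*u_\nu)\lesssim1_{V_\nu}*|u_\nu|$ for a tube $V_\nu$ of volume $O(\lambda^{1-n})$. There are $O(\lambda^{n-1})$ indices $\nu$, and each $\xi\ne0$ lies in $O(\lambda^{n-2})$ of the sets $Z_\nu$. So this part contributes at most a constant times
\[
\lambda^{1-n}\sum_\nu\|u_\nu\|_2\lesssim\Big(\lambda^{1-n}\sum_\nu\|u_\nu\|_2^2\Big)^{1/2}\lesssim\lambda^{-1/2}\|u\|_2.\qedhere
\]
\end{proof}

The triples $Q=3Q'$ of the cubes of a dyadic lattice split into $3^n$ dyadic lattices \cite{LN}. Choose $\chi_Q$ with $1_{Q'}\le\chi_Q\le1_{2Q'}$ and $|\nabla\chi_Q|\lesssim1/\ell(Q)$, and put
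\[
T_{Q,\tau}u=c_n\,\chi_Q\cdot(K_{\tau\ell(Q')}*u),\qquad\tfrac14\le\tau\le\tfrac12.
\]
The kernel is supported in $Q\times Q$, and $T_{Q,\tau}1=0$. The adjoint is multiplication by $\chi_Q$ followed by a convolution of the same kind. If $c_n$ is small, the size condition holds, and \eqref{eq:osc} follows from Lemma \ref{lem:seeger} by scaling. (The outer factor $\chi_Q$ adds only $O(2^{-j}\ave{|u|}_Q)$ to the oscillations.) Now \eqref{eq:annuli} proves Theorem \ref{thm:mu}(a).

\section{Proof of Proposition \ref{prop:core}}\label{sec:core}

Let $E_j^Q$ be the conditional expectation on $Q$ given by $\cD_j(Q)$. If $E_j^Qu=0$, then $|\ave{Uu,v}|\le\int E_j^Q|u|\cdot O_j^QU^*v$. Thus \eqref{eq:osc} gives, for $U\in\{T_Q,T_Q^*\}$,
\begin{equation}\label{eq:dual}
E_j^Qu=0\quad\Longrightarrow\quad\|Uu\|_2\le2^{-\delta j}\big\|E_j^Q|u|\big\|_2.
\end{equation}

\subsection{Removal of high frequencies}
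Let $G_l$ be the square function formed with the operators $T_Q(E_{l+1}^Q-E_l^Q)$, $l\geq 0$. By \eqref{eq:dual} and orthogonality, $\|G_l\|_{L^2\to L^2}\le2^{-\delta l}$. Also $G_lu\le(\sum_k(M\Delta_ku)^2)^{1/2}$, where $\Delta_k$ are the martingale differences of $\cD$. The vector-valued maximal operator and the dyadic square function are bounded on $L^q(v)$ by powers of $[v]_{A_q}$, for $1<q<\infty$ \cite{CMP}. Hence so is $G_l$, uniformly in $l$. In particular, interpolation gives $\|G_l\|_{L^p\to L^p}\lesssim2^{-cl}$.

We use the reverse H\"older inequality of \cite{HP}: $\ave v_{Q,1+\varepsilon}\le2\ave v_Q$ for $\varepsilon\le c/[v]_{A_\infty}$. For $\varepsilon=1/(A+B)$ it gives $[w^{1+\varepsilon}]_{A_p}\lesssim W^2$. Interpolation with change of measure between $dx$ and $w^{1+\varepsilon}dx$ yields
\[
\|G_l\|_{L^p(w)\to L^p(w)}\lesssim W^C2^{-cl/(A+B)}.
\]
So there is a positive integer $L\lesssim W^{C'}$ for which $G''=\sum_{l\ge L}G_l$ has norm $O(1)$. Note that
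\begin{equation}\label{eq:logL}
\log eL\lesssim\min(A,B)^{1/2}.
\end{equation}

Let $G'$ be formed with $T_QE_L^Q$, and from now on denote these operators by $T_Q$. They still satisfy the size condition and \eqref{eq:osc}, and now $T_Q=T_Q(E_L^Q-E_0^Q)$. The $L^2$ bounds for $G_l$ and orthogonality give, for each $\tau$,
\begin{equation}\label{eq:L2}
\sum_Q\|T_Qu\|_2^2\lesssim\|u\|_2^2,\qquad\sum_Q\|O_j^QT_Qu\|_2^2\le L2^{-2\delta j}\|u\|_2^2.
\end{equation}

\subsection{Stopping cubes}
Put $h=f\sigma$, $g=\varphi w$ and
\[
a_Q=\ave h_{Q,1+1/B},\qquad b_Q=\ave g_{Q,1+1/A}.
\]
If $C_0$ is large in terms of $r$, then H\"older's inequality and the reverse H\"older inequality give
\begin{equation}\label{eq:RH}
a_Q\le C_*\ave\sigma_Q\inf_QF,\qquad b_Q\le C_*\ave w_Q\inf_Q\Phi.
\end{equation}
Start the family $\cS$ with the maximal cubes involved in $G$. The children of $S\in\cS$ are the maximal dyadic $P\subset S$ with $a_P>4a_S$ or $b_P>4b_S$. They cover at most half of $S$, so $\cS$ is sparse. Let $\cP_i(S)$ be the $i$th generation below $S$, and let $\cC(S)$ consist of the dyadic $Q\subset S$ contained in no child. Define
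\[
\Gamma_S=\int\sum_{Q\in\cC(S)}|T_{Q,\tau}h|^2d\tau,\qquad\int\Gamma_S\,g=s_S\,a_S^2\,b_S|S|,
\]
with $s_S=0$ if $a_Sb_S=0$.

\begin{Lemma}\label{lem:main}
We have $s_S\lesssim\min(A,B)$. Moreover, for $t\ge C\log eL$ and $R\in\cD$,
\begin{equation}\label{eq:pack}
\sum_{\substack{S\subset R\\ s_S>t}}b_S|S|\lesssim\frac{AB}{t^2}\,b_R|R|,\qquad
\sum_{\substack{S\subset R\\ s_S>t}}a_S|S|\lesssim\frac{AB}{t^2}\,a_R|R|.
\end{equation}
\end{Lemma}

The proof takes the next three subsections. In the first two we fix $S$, normalize $a_S=b_S=1$, and write $\cC=\cC(S)$ and $\cP_i=\cP_i(S)$. We also fix $\tau$. All bounds obtained are independent of $\tau$ and can be integrated.

Put $\kappa=2^{n+2}$. Then $a_Q,b_Q\le\kappa$ for $Q\in\cC\cup\cP_1$. Also $a_P,b_P\le\kappa^i$ for $P\in\cP_i$, and $|h|,g\le\kappa^i$ almost everywhere on $S\setminus\bigcup\cP_i$. For $P\subset Q$ let $d(P,Q)=\log_2(\ell(Q)/\ell(P))$. For $Q\in\cC$, let $N_{Q,j}$ be the union of the $P\in\cP_1$ with $P\subset Q$ and $d(P,Q)<j$. Clearly
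\begin{equation}\label{eq:near}
\sum_{Q\in\cC}|N_{Q,j}|\le j|S|,\qquad g(N_{Q,j})\lesssim|N_{Q,j}|.
\end{equation}
On $S$ write $h=h_0+\sum_{P\in\cP_1}h_P$, where $h_P=(h-\ave h_P)1_P$ and $|h_0|\lesssim1$. Let $u_Q^{j,k}$ be the sum of the $h_P$ with $P\subset Q$ and $j\le d(P,Q)<k$. Then $E_j^Qu_Q^{j,k}=0$ and $E_j^Q|u_Q^{j,k}|\lesssim1$. The size condition and \eqref{eq:dual} give
\begin{equation}\label{eq:bad}
\|T_Qu_Q^{j,k}\|_\infty\lesssim\frac{|N_{Q,k}|}{|Q|},\qquad\ave{T_Qu_Q^{j,k}}_{Q,2}\lesssim2^{-\delta j}.
\end{equation}
Finally, by \emph{splitting $u$ at level $j$} we mean writing $u=u'+u''$ with $u'=u1_{\{|u|\le2^{\delta j/4}\}}$. If $\ave u_{Q,1+1/B}\lesssim1$, then $\ave{|u''|}_Q\lesssim2^{-cj/B}$.

\subsection{The bound for $s_S$}
By \eqref{eq:bad}, $\ave{T_Qu_Q^{j,2j}}_{Q,A+1}\lesssim2^{-cj/A}$. H\"older's inequality and \eqref{eq:near} give
\[
\sum_{Q\in\cC}\int|T_Qu_Q^{j,2j}|^2g\lesssim\sum_{Q\in\cC}|N_{Q,2j}|\,2^{-cj/A}\,b_Q\lesssim j2^{-cj/A}|S|.
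\]
Summing the square roots over $j=1,2,4,\dots$, we obtain
\begin{equation}\label{eq:A}
\sum_{Q\in\cC}\int|T_Q(h-h_0)|^2g\lesssim A|S|.
\end{equation}
The same argument works with both $g$ and $A$ replaced by $1$. Together with \eqref{eq:L2}, it shows that $\sum_{Q\in\cC}\|T_Qv\|_2^2\lesssim|S|$ for $v\in\{h,h_0\}$. Since $g\lesssim1$ off the children and $g(P)\lesssim|P|$ on each child, it follows that
\[
\sum_{Q\in\cC}\int|T_Qv|^2g\lesssim|S|+\sum_{Q\in\cC}\ \sum_{P\in\cP_1,\,P\subset Q}|P|(\osc_PT_Qv)^2.
\]
Consider the terms with $j\le d(P,Q)<2j$. By \eqref{eq:near}, their sum is $O(j|S|)$. For $v=h_0$ it is also $O(L2^{-2\delta j}|S|)$, by \eqref{eq:L2}. Summation over dyadic $j$ gives
\begin{equation}\label{eq:good}
\sum_{Q\in\cC}\int|T_Qh_0|^2g\lesssim|S|\log eL.
\end{equation}
For $v=h$, split $h$ at level $j$, and use \eqref{eq:L2} for $h'$ and the size condition for $h''$. The same terms then sum to at most a constant times
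\[
\big(\min(j,L2^{-\delta j})+j2^{-cj/B}\big)|S|.
\]
Hence $s_S\lesssim\log eL+B$. On the other hand, \eqref{eq:A} and \eqref{eq:good} give $s_S\lesssim\log eL+A$. By \eqref{eq:logL}, we conclude that $s_S\le C_1\min(A,B)$ for some constant $C_1$.

\subsection{A bound in terms of later generations}
Let $i$ be an integer with $\log eL\le i\le C_1\min(A,B)$. Choose an integer $J\simeq i$ such that $\kappa^i$ and $L$ are both at most $2^{\delta J/4}$.

Suppose that $Q\in\cC$, $U\in\{T_Q,T_Q^*\}$, and
\[
E_J^Qu=0,\qquad E_J^Q|u|\lesssim1,\qquad\ave u_{Q,1+1/B}\lesssim1.
\]
We claim that
\begin{equation}\label{eq:claim}
\int_Q|Uu|\,g\lesssim\frac{|Q|}L+\sum_{P\in\cP_i,\,P\subset Q}2^{-cd(P,Q)/B}g(P).
\end{equation}
Indeed, the left side is at most
\[
\kappa^i\|Uu\|_1+\sum_{P\in\cP_i,\,P\subset Q}g(P)\osc_PUu.
\]
The first term is $O(|Q|/L)$ by \eqref{eq:dual}. If $d(P,Q)<J$, then $\osc_PUu\lesssim1\lesssim2^{-cd(P,Q)/B}$, because $J\lesssim B$. For the cubes with $j\le d(P,Q)<2j$, where $j=J,2J,4J,\dots$, split $u$ at level $j$. The part $u''$ gives $\osc_PUu''\lesssim2^{-cj/B}$, as required. The part $u'$ contributes at most
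\[
\kappa^i\|O_j^QUu'\|_1\le\kappa^i2^{-3\delta j/4}|Q|,
\]
and these numbers sum to $O(|Q|/L)$. This proves \eqref{eq:claim}. The same proof gives the claim with $(|h|,A)$ in place of $(g,B)$.

Put $u_Q=u_Q^{J,L}$. Since $T_Qh_P=0$ when $d(P,Q)\ge L$, we have $T_Qh=T_Qh_0+T_Qu_Q^{1,J}+T_Qu_Q$. By \eqref{eq:good}, \eqref{eq:bad} and \eqref{eq:near},
\begin{equation}\label{eq:X}
\sum_{Q\in\cC}\int|T_Qh|^2g\lesssim i|S|+\sum_{Q\in\cC}\frac{|N_{Q,L}|}{|Q|}I_Q,\qquad I_Q=\int_{Q\setminus N_{Q,J}}|T_Qu_Q|\,g.
\end{equation}
We estimate $I_Q$ in two ways. First, $|u_Q|\lesssim|h|+1$, so \eqref{eq:claim} applies to $u=u_Q$.

Second, write $I_Q=\ave{T_Qu_Q,v}$ with $|v|=g1_{Q\setminus N_{Q,J}}$. Each cube of $\cD_J(Q)$ either lies in $N_{Q,J}$ or belongs to $\cC\cup\cP_1$. Hence $E_J^Q|v|\lesssim1$. By \eqref{eq:bad} and \eqref{eq:dual},
\begin{align*}
I_Q&\lesssim\|T_Qu_Q\|_1+\int_Q|T_Q^*(v-E_J^Qv)|\,(|h|+1)\\
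&\lesssim\frac{|Q|}L+\int_Q|T_Q^*(v-E_J^Qv)|\,|h|.
\end{align*}
The version of \eqref{eq:claim} for $(|h|,A)$ applies to the last integral.

In both cases the terms $|Q|/L$ contribute $O(|S|)$ to \eqref{eq:X}, by \eqref{eq:near}. Integrating in $\tau$ and undoing the normalization, we arrive at
\begin{align}
s_Sb_S|S|&\lesssim i\,b_S|S|+\sum_{Q\in\cC(S)}\ \sum_{P\in\cP_i(S),\,P\subset Q}2^{-cd(P,Q)/B}\int_Pg,\label{eq:gen}\\
s_Sa_S|S|&\lesssim i\,a_S|S|+\sum_{Q\in\cC(S)}\ \sum_{P\in\cP_i(S),\,P\subset Q}2^{-cd(P,Q)/A}\int_P|h|.\label{eq:gen2}
\end{align}

\subsection{Proof of \eqref{eq:pack}}
We may assume $t\le C_1\min(A,B)$, since otherwise the sums are empty. Take $i=\lfloor c't\rfloor$, with $c'\le 1$ so small that the first terms on the right of \eqref{eq:gen} and \eqref{eq:gen2} can be absorbed when $s_S>t$. The assumption $t\ge C\log eL$ ensures that $i\ge\log eL$.

Let $\nu(x)$ be the number of cubes $S\in\cS$ with $x\in S\subset R$. For dyadic $Q$ with $x\in Q\subset R$, let $P_Q(x)$ be the $i$th largest stopping cube that contains $x$ and is strictly inside $Q$. We omit $Q$ below if there is no such cube. By \eqref{eq:gen},
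\[
t\sum_{S\subset R,\ s_S>t}b_S|S|\lesssim\int_Rg(x)\sum_{Q:\,x\in Q\subset R}2^{-cd(P_Q(x),Q)/B}\,dx.
\]
If $d(P_Q(x),Q)\le m$, then the $m$ cubes that follow $Q$ in the dyadic chain at $x$ include $i$ stopping cubes. Each stopping cube is counted in this way for at most $m$ cubes $Q$. So there are at most $m\nu(x)/i$ such $Q$, and the inner sum is $O(B\nu(x)/t)$. Finally, sparseness and the $L^{1+1/A}$ bound for $M$ give
\[
\int_R\nu g=\sum_{S\subset R}g(S)\le2\int_RM(g1_R)\lesssim A\,b_R|R|.
\]
This proves the first inequality in \eqref{eq:pack}. The second follows from \eqref{eq:gen2} in the same way. Lemma \ref{lem:main} is proved.

\subsection{Passage to the weights}
Put $t_S=0$ if $s_S=0$. Otherwise let
\[
\eta_S=\frac{a_S}{C_*\ave\sigma_S\inf_SF},\qquad\theta_S=\frac{b_S}{C_*\ave w_S\inf_S\Phi},\qquad t_S=s_S\eta_S^2\theta_S.
\]
By \eqref{eq:RH}, $\eta_S,\theta_S\le1$. So $t_S\lesssim\min(A,B)$, and \eqref{eq:core} holds.

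If $t<C\log eL$, then $AB/t^2\gtrsim\max(A,B)$ by \eqref{eq:logL}, and the Carleson conditions follow from sparseness. Let $t\ge C\log eL$, and suppose that $S\subset R$, $t_S>t$ and $2^{-k-1}<\theta_S\le2^{-k}$. Then $s_S>2^kt$ and $w(S)\lesssim2^kb_S|S|/\inf_R\Phi$. By \eqref{eq:pack} and \eqref{eq:RH},
\[
\sum_{S\subset R,\ t_S>t}w(S)\lesssim\sum_{k\ge0}2^k\frac{AB}{(2^kt)^2}\,\frac{b_R|R|}{\inf_R\Phi}\lesssim\frac{AB}{t^2}w(R).
\]
The argument for $\sigma$ is the same, with $\eta_S$ in place of $\theta_S$. This completes the proof of Proposition \ref{prop:core}.

\section{Proof of Theorems \ref{thm:strong} and \ref{thm:weak}}\label{sec:main}

By monotone convergence we may assume that $G$ involves finitely many cubes. It suffices to estimate $G'(f\sigma)$ when $\|f\|_{L^p(\sigma)}=1$. Fix $1<r<\min(p,2)$, with $r<(p/2)'$ if $p>2$. Then $\|F\|_{L^p(\sigma)}\lesssim1$.

In this section $t$ runs over the powers of two with $1\le t\lesssim\min(A,B)$. Put $\cS_1=\{S:t_S>0\}$, and $\cS_t=\{S:t_S>t\}$ for $t>1$. Then $t_S\lesssim\sum_{t:\,S\in\cS_t}t$. Up to constant factors, the $w$- and $\sigma$-Carleson constants of $\cS_t$ are at most
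\[
\mathfrak c_t=\min(A,AB/t^2),\qquad\mathfrak d_t=\min(B,AB/t^2).
\]
We use the Carleson embedding in the form $\sum_S\nu(S)\inf_S\Psi\le\mathfrak c\int\Psi\,d\nu$, valid for $\Psi\ge0$ and a $\nu$-Carleson family with constant $\mathfrak c$.

\subsection{The case $p>2$}
We need the estimates of Hyt\"onen and Li with Carleson constants in place of the $A_\infty$ characteristics. The proof is theirs, and we include it in short form.

\begin{Lemma}\label{lem:HL}
Let $p>2$, and let a sparse family $\cS$ have $w$- and $\sigma$-Carleson constants $\mathfrak c$ and $\mathfrak d$. Then
\begin{align*}
\|\mathcal A_\cS(\cdot\,\sigma)\|^2_{L^p(\sigma)\to L^{p,\infty}(w)}&\lesssim W^{2/p}\mathfrak c^{1-2/p},\\
\|\mathcal A_\cS(\cdot\,\sigma)\|^2_{L^p(\sigma)\to L^p(w)}&\lesssim W^{2/p}(\mathfrak c^{1-2/p}+\mathfrak d^{2/p}).
\end{align*}
\end{Lemma}

\begin{proof}
Let $q=p/2$. By \cite[Theorem 1.3]{HyLi}, the left sides are comparable to $\mathcal T^*$ and $\mathcal T+\mathcal T^*$, where
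\begin{align*}
\mathcal T&=\sup_{R\in\cS}\sigma(R)^{-1/q}\Big\|\sum_{S\subset R}\ave\sigma_S^21_S\Big\|_{L^q(w)},\\
\mathcal T^*&=\sup_{R\in\cS}w(R)^{-1/q'}\Big\|\sum_{S\subset R}\ave\sigma_S\ave w_S1_S\Big\|_{L^{q'}(\sigma)}.
\end{align*}
Put $W_S=\ave w_S\ave\sigma_S^{p-1}$ and $\theta=\min(1,\frac2{p-1})$. The product $\ave\sigma_S^2\ave w_S$ equals $W_S\ave\sigma_S^{3-p}$ if $p\le3$, and $W_S^\theta\ave w_S^{1-\theta}$ if $p\ge3$. For $0\le\gamma<1$, sparseness and Kolmogorov's inequality give $\sum_{S'\subset S}\ave v_{S'}^\gamma|S'|\lesssim\ave v_S^\gamma|S|$. Hence
\[
\sum_{S'\subset S}\ave\sigma_{S'}^2w(S')\lesssim(W/W_S)^\theta\ave\sigma_S^2w(S).
\]
We insert this in the formula of \cite[Proposition 2.2]{COV}, valid for $c_S\ge0$ and $1<s<\infty$:
\[
\Big\|\sum_Sc_S1_S\Big\|_{L^s(\nu)}^s\simeq\sum_Sc_S\nu(S)\Big(\frac1{\nu(S)}\sum_{S'\subset S}c_{S'}\nu(S')\Big)^{s-1}.
\]
Since $\theta(q-1)\le1$, the $q$th power of the norm in $\mathcal T$ is $O(W\sum_{S\subset R}\sigma(S))$. Since $\theta\le1$ and $(p-2)(q'-1)=2$, the $q'$th power of the norm in $\mathcal T^*$ is $O(W^{q'-1}\sum_{S\subset R}w(S))$. The lemma follows.
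\end{proof}

By \eqref{eq:core},
\[
\int G'(f\sigma)^2\varphi w\lesssim\sum_tt\int\mathcal A_{\cS_t}(F\sigma)^2\,\Phi w.
\]
For the strong type we use $\|\Phi\|_{L^{q'}(w)}\lesssim\|\varphi\|_{L^{q'}(w)}$. For the weak type we take $\varphi=1_E$ and use $\|\Phi\|_{L^{q',1}(w)}\lesssim w(E)^{1/q'}$. By Lemma \ref{lem:HL}, the squares of the weak and strong norms of $G'$ are $O(W^{2/p}\Sigma_1)$ and $O(W^{2/p}(\Sigma_1+\Sigma_2))$, where
\[
\Sigma_1=\sum_{t\lesssim B}t\,\mathfrak c_t^{1-2/p},\qquad\Sigma_2=\sum_{t\lesssim B}t\,\mathfrak d_t^{2/p}.
\]
The terms of $\Sigma_1$ grow like $t$ up to $t=\sqrt B$, and then behave like $t^{4/p-1}$. Thus
\[
\Sigma_1\lesssim A^{1-2/p}\times\begin{cases}B^{2/p},&2<p<4,\\ B^{1/2}\log eB,&p=4,\\ B^{1/2},&p>4.\end{cases}
\]
The terms of $\Sigma_2$ grow like $t$ up to $t=\min(\sqrt A,B)$. For $p\ge3$ this is the end of the range, up to a constant factor. For $p<3$ the later terms decay like $t^{1-4/p}$. Thus
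\[
\Sigma_2\lesssim B^{2/p}\min(\sqrt A,B).
\]
After taking square roots, $\Sigma_1$ gives the exponent $\beta(p)$ and $\Sigma_2$ gives
\begin{equation}\label{eq:gamma}
\gamma(p)=\frac1{p-1}+\min\Big\{\frac14,\frac1{2(p-1)}\Big\}.
\end{equation}
Since $\alpha=\max(\beta,\gamma)$, both theorems follow for $p>2$.

\subsection{The strong type for $1<p\le2$}
Take $\varphi=1$. Subadditivity of $x\mapsto x^{p/2}$, H\"older's inequality and \eqref{eq:core} give
\begin{align*}
\int G'(f\sigma)^pw&\le\sum_S\Big(\int\Gamma_Sw\Big)^{p/2}w(S)^{1-p/2}\lesssim W\sum_St_S^{p/2}(\inf_SF)^p\sigma(S)\\
&\lesssim W\sum_tt^{p/2}\mathfrak d_t\lesssim WA^{p/4}B\simeq W^{p\alpha(p)}.
\end{align*}

\subsection{The weak type for $1<p\le2$}
We sort the cubes by their averages, as in \cite{LS,DLR}. Let $0<w(E)<\infty$ and $\lambda=C(W/w(E))^{1/p}$. The weak type norm of $M$ on $L^p(w)$ is at most $W^{1/p}$. So for large $C$, the set $E'=E\setminus\{M(F\sigma)>\lambda\}$ has $w(E')\ge\frac12w(E)$. Take $\varphi=1_{E'}$. Every $S\in\cS_1$ meets $E'$, and therefore belongs to one of the families
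\[
\cS^l=\{S\in\cS_1:2^{-l-1}\lambda<\ave{F\sigma}_S\le2^{-l}\lambda\},\qquad l\ge0.
\]
By sparseness, $\cS^l$ is Carleson for the measure $F\sigma$ with an absolute constant. Hence
\[
\sum_{S\in\cS^l}\ave{F\sigma}_S^pw(S)\le W\sum_{S\in\cS^l}\inf_S(M^\sigma F)^{p-1}\int_SF\sigma\lesssim W\int(M^\sigma F)^{p-1}F\sigma\lesssim W.
\]
That is, $\sum_{S\in\cS^l}w(S)\lesssim2^{lp}w(E)$. We also have $\Phi\le1$ and, since $r<2$,
\[
\sum_{S\in\cS_t}(\inf_S\Phi)^2w(S)\lesssim\mathfrak c_t\int\Phi^2w\lesssim\mathfrak c_tw(E).
\]
By \eqref{eq:core} and Cauchy--Schwarz,
\[
\int_{E'}G'(f\sigma)^2w\lesssim\lambda^2w(E)\sum_{t\lesssim A}t\sum_{l\ge0}2^{-l(2-p)}\min\big(1,\mathfrak c_t2^{-lp}\big)^{1/2}.
\]
For $p<2$ the double sum is $O(A)$. For $p=2$ we have $A=B$, and the double sum is at most a constant times $\sum_{t\lesssim A}t\log(e+A/t)\lesssim A$. If $G'(f\sigma)>y$ on $E$, we conclude that $y^2\lesssim A\lambda^2$. This says that $y\,w(E)^{1/p}\lesssim W^{1/2+1/p}$, which is the required bound.

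\section{Sharpness of the bounds}\label{sec:sharp}

Here $W$ is a large parameter. It suffices to construct weights with $[w]_{A_p}\lesssim W$; bounded values of $W$ are covered by $w=1$.

\subsection{The weights}
Let $s$ be a large integer and $N=2^s$. Let $b\ge1$ be an integer and $m$ a positive multiple of $b$. We build a Cantor set in $H=(m/b)(b+s)$ steps. They are arranged in $m/b$ blocks, each consisting of $b$ \emph{wide} steps followed by $s$ \emph{narrow} steps.

Start from $X_0=[0,1)^n$. At step $k$, where $0\le k<H$, cut each cube of $X_k$ into $N^n$ equal \emph{cells} if the step is wide, and regard it as one cell if the step is narrow. Let $\rho_k$ be the side of these cells. From each cell $I=z+[0,\rho_k)^n$ keep the cube $z+\rho_k[\frac12,\frac58)^n$. The kept cubes form $X_{k+1}$. All these cubes are dyadic, and $|X_k|=8^{-nk}$.

Let $\eta$ be the side of the cubes kept at the last wide step of a given block. The map $x\mapsto\frac12+\frac x8$ fixes $\frac47$, and $8^{-s}=N^{-3}$. Therefore
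\begin{equation}\label{eq:lattice}
\operatorname{dist}\big(x,\tfrac\eta7\mathbb Z^n\big)\lesssim N^{-3}\eta\qquad(x\in X_H).
\end{equation}

Define $u=1$ off $X_0$, $u=8^{nk}$ on $X_k\setminus X_{k+1}$ for $k<H$, and $u=H8^{nH}$ on $X_H$. We claim that
\begin{equation}\label{eq:A1}
\ave u_Q\lesssim H\inf_Qu\qquad\text{for all cubes }Q.
\end{equation}
Let $x\in Q$. If $x\in X_{H-1}$, then $u\le8^nHu(x)$ everywhere. Otherwise $u(x)=8^{nk}$ and $x\notin X_{k+1}$ for some $k\le H-2$. Off $X_{k+2}$ we have $u\le8^nu(x)$. If $Q$ meets $X_{k+2}$, then $\ell(Q)\gtrsim\rho_{k+1}$, and the mean of $u$ on each cell of step $k+1$ is at most $2H8^{n(k+1)}$. This proves \eqref{eq:A1}.

Put $D=10bs$ and $\varepsilon=2^{-D}$. In each cell $I=z+[0,\rho_k)^n$ of a wide step, mark the point $y_I=z+\rho_k(\frac14,\dots,\frac14)$. Call the ball $B(y_I,\varepsilon\rho_k)$ the \emph{core} of $I$. The balls $B(y_I,\rho_k/8)$ are pairwise disjoint, and each lies in its set $X_k\setminus X_{k+1}$. Let $V=\varepsilon^{-n}$ on the cores,
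\[
V(x)=1+D^{-1}\big(\rho_k/|x-y_I|\big)^n\qquad\text{for }\varepsilon\rho_k\le|x-y_I|<\rho_k/16,
\]
and $V=1$ elsewhere. The mean of $V$ on $B(y_I,\rho_k/16)$ is $O(1)$.

If a cube $Q$ lies in some $B(y_I,\rho_k/8)$, then $u$ is constant on $Q$. Moreover, for $x\in Q$,
\[
\ave V_Q\lesssim\min\{\varepsilon^{-n},(\rho_k/|x-y_I|)^n\}\lesssim DV(x).
\]
For any other cube $Q$, each ball $B(y_I,\rho_k/16)$ that meets $Q$ has radius $O(\ell(Q))$, so $\ave V_Q\lesssim1$. Using \eqref{eq:A1} and $V\ge1$ in this second case, we get
\begin{equation}\label{eq:Ap}
[uV^{1-p}]_{A_p}\lesssim H+D^{p-1},\qquad[u^{1-p}V]_{A_p}\lesssim H^{p-1}+D.
\end{equation}

Let $h$ be supported on the cores and constant on each, with integral $|I|$ over the core of $I$. In a cell $I$ of step $k$, the cores of later steps carry mass at most $|I|/7$. For $w=uV^{1-p}$, each wide step contributes a quantity comparable to $1$ to $\int h^pw$. Thus $\|h\|_{L^p(w)}^p\simeq m$, while $w(X_H)=H$. So for an operator $G$,
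\begin{equation}\label{eq:lower}
(Gh)^2\gtrsim ms\ \text{ on }X_H\quad\Longrightarrow\quad\|G\|_{L^p(w)\to L^{p,\infty}(w)}\gtrsim(ms)^{1/2}(H/m)^{1/p}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:mu}(b)}
Let $C$ be a large dimensional constant. Let $\Theta_s\subset S^{n-1}$ be the union of the caps of radius $CN^{-3}$ about the directions of the nonzero integer vectors of length at most $CN$. Then $|\Theta_s|\lesssim N^nN^{-3(n-1)}\le2^{-s}$. For a large fixed $s_0$, put
\[
\Theta=\bigcup_{s\ge s_0}\Theta_s,\qquad\Omega=1_\Theta-|\Theta|/|S^{n-1}|.
\]
The subtracted constant is $O(2^{-s_0})$.

Take $b=1$ and $s\ge s_0$. Let $x\in X_H$, let $k$ be a wide step, and let $R$ be the cube of $X_k$ that contains $x$. Its side is $N\rho_k$. If $y\in R$ lies in a core of step $k$, then $|x-y|\ge\rho_k/8$. By \eqref{eq:lattice} with $\eta=\rho_k/8$, the vector $x-y$ is within $O(N^{-3}\rho_k)$ of $\frac{\rho_k}{56}\mathbb Z^n$. So its direction belongs to $\Theta_s$.

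Let $C\rho_k\le t\le N\rho_k/4$. The annulus $\{y:t/2\le|x-y|<t\}$ contains cells of $R$ of total volume comparable to $t^n$. Hence the term $1_\Theta$ contributes at least $c_n$ to $K_t*h(x)$. The ball $B(x,t)$ meets no core of an earlier step, so $\int_{B(x,t)}h\lesssim t^n$. Hence the constant term contributes $O(2^{-s_0})$. For $s_0$ large we get $K_t*h(x)\gtrsim1$.

These $m$ ranges of $t$ are disjoint, and each has logarithmic length comparable to $s$. By \eqref{eq:annuli}, $(\mu_\Omega h)^2\gtrsim ms$ on $X_H$. Since $H\simeq ms$ and $D\simeq s$, formulas \eqref{eq:Ap} and \eqref{eq:lower} give
\[
[w]_{A_p}\lesssim ms+s^{p-1},\qquad\|\mu_\Omega\|_{L^p(w)\to L^{p,\infty}(w)}\gtrsim(ms)^{1/2}s^{1/p}.
\]
The choice $s\simeq\min(W,W^{1/(p-1)})$ and $m\simeq W/s$ finishes the proof.

\subsection{Optimality of $\alpha(p)$ and $\beta(p)$ for all $p$}
Let $k$ be a wide step, and let $\eta$ belong to its block as in \eqref{eq:lattice}. Consider the dyadic cubes $Q\subset X_k$ with $\rho_k\le\ell(Q)<N\rho_k$. Let $z_Q\in\rho_k\mathbb Z^n$ be the lower corner of $Q$ translated by $-\ell(Q)e_1$, and put
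\[
T_Qv(x)=\frac{1_Q(x)}{|Q|}\int_Q\exp\Big(2\pi i\,\frac{28\,(x-z_Q)\cdot(y-z_Q)}{\rho_k\eta}\Big)\big(v(y)-\ave v_Q\big)\,dy.
\]
Do this for all wide steps, and let $T_Q=0$ for the other cubes.

A constant multiple of the resulting $G$ is a rough square function with $\delta=\frac12$. To see this, rescale $Q$ to the unit cube. The exponential becomes $e^{2\pi i\lambda(x+e_1)\cdot(y+e_1)}$ with $\lambda\ge224$. Subtracting means affects \eqref{eq:osc} neither for $T_Q$ nor for $T_Q^*$. For $v$ supported in a fixed ball, the Plancherel--P\'olya inequality says that the suprema of $|\hat v|^2+|\nabla\hat v|^2$ over the unit lattice cubes sum to $O(\|v\|_2^2)$. Hence the square of the left side of \eqref{eq:osc} is $O(2^{-nj}\|v\|_2^2)$ if $2^j\le\lambda$, and $O(\lambda^{2-n}2^{-2j}\|v\|_2^2)$ if $2^j>\lambda$. Both are $O(2^{-j}\|v\|_2^2)$.

The mean of the exponential in $y$ has modulus at most $1/(\pi\lambda)<1/700$. Now suppose that one of $x,y$ lies in $X_H$ and the other in a core of step $k$. If we move them to the nearest point of $\frac\eta7\mathbb Z^n$ and to the center of the core, the exponential becomes $1$. Since $\rho_k/\eta\le(8N)^b$, this changes the phase by
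\[
O\big(N^{-2}+\varepsilon N\rho_k/\eta\big)=O(1/N).
\]
So the exponential is $1+O(1/N)$ for all such pairs.

It follows that $|T_Qh|\ge\frac12$ on $X_H\cap Q$, because the cores of step $k$ in $Q$ carry mass $|Q|$ and the others carry at most $|Q|/7$. Each point of $X_H$ lies in $ms$ of our cubes, so \eqref{eq:lower} applies. For $p\le4$, the parameters of the previous subsection give the lower bound $W^{\beta(p)}$. For $p\ge4$, take
\[
b=s\simeq W^{\frac1{2(p-1)}},\qquad H=2m\simeq W.
\]
Then $[w]_{A_p}\lesssim W$ by \eqref{eq:Ap}, and the weak type norm is at least $c(ms)^{1/2}\simeq W^{\beta(p)}$.

For the strong type it remains to attain the exponent $\gamma(p)$ of \eqref{eq:gamma}. Take $w=u^{1-p}V$ and $v=u1_{X_H}$, so that $\|v\|_{L^p(w)}^p=H$. On our cubes of step $k$ we have $\ave v_Q=H8^{nk}$. Hence $Gv\gtrsim s^{1/2}H8^{nk}$ on the cores of step $k$. Their total $w$-measure is comparable to $8^{-nkp}$. Summing over the $m$ wide steps gives
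\[
\|G\|_{L^p(w)\to L^p(w)}\gtrsim s^{1/2}H(m/H)^{1/p}.
\]
Choose
\[
H=2m\simeq W^{\frac1{p-1}},\qquad b=s\simeq\min\big(W^{\frac12},W^{\frac1{p-1}}\big).
\]
Then $[w]_{A_p}\lesssim H^{p-1}+s^2\lesssim W$ by \eqref{eq:Ap}, and the norm is at least $cW^{\gamma(p)}$. Since $\alpha=\max(\beta,\gamma)$ on $(1,\infty)$, the exponents in Theorems \ref{thm:strong} and \ref{thm:weak} are optimal for every $p$.

\end{document}
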